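# Exact planar energy of the quark–gluon variational vacuum in Coulomb gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational quark vacuum of Coulomb gauge QCD with an explicit coupling to transverse gluons is evaluated exactly in the limit of many colors. No loop expansion is made, and the color charge of the gluons is kept in the Coulomb term. The energy is obtained in closed form and is infrared finite for a linear potential, whereas the quark charge alone would make it infinite. The chirally symmetric state is unstable for every admissible quark–gluon kernel and every coupling. With the kernel optimized in the symmetric state, the cutoff can be removed from the gap functional without counterterms. The mass function is then $M(p)=\zeta M_{\rm AD}(p/\zeta)$, where $M_{\rm AD}$ is the Adler–Davis solution and $\zeta>1$ is given explicitly. The condensate is strictly enhanced as well. This holds while a renormalized kinetic coefficient is positive. At strong coupling that coefficient is negative, and transverse gluons alone break chiral symmetry.

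## I. Introduction

Most of the effective mass of the light quarks is generated by spontaneous breaking of chiral symmetry. In Coulomb gauge two interactions can drive this breaking: the confining instantaneous potential and the coupling to transverse gluons. A BCS trial state feels only the first. It does break the symmetry [1–3], but the resulting Adler–Davis (AD) mass and condensate are too small.

Szczepaniak and Krupinski [4] added a quark–antiquark–gluon cluster to the BCS state and treated it in linearized form. Pak and Reinhardt [5] used a Slater determinant whose kernel $K$ is linear in the gauge field. Replacing $K^\dagger K$ by its average in all denominators, they found numerically that transverse gluons raise the constituent mass by 60% and the scale of the condensate by 20%. They also argued that these gluons cannot break the symmetry by themselves.

Vastag, Reinhardt and Campagnari [6] gave up this factorization in favor of a two-loop expansion and added a second Dirac structure. With the $1/r$ part of the potential included, the two-loop gap equation is ultraviolet finite [7]. Its numerical solution has a larger condensate but a practically unchanged mass. Campagnari and Reinhardt [8] recast the approach in terms of Dyson–Schwinger equations, which they closed with a bare vertex.

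These truncated energies are not expectation values of the Hamiltonian, so they are not variational bounds. In addition, the gap equations solved in Refs. [5–8] omit the Coulomb interaction between quarks and gluons. We shall see that beyond two loops this omission makes the energy infinite.

In this paper both defects are removed in the 't Hooft limit [9]. We compute the energy to all orders in the quark–gluon coupling and derive its consequences for chiral symmetry analytically.

The paper is organized as follows. Section II defines the trial state, and Secs. III and IV give its propagator and energy. The vector kernel is optimized in Sec. V, and the energy is expanded at low momenta in Sec. VI. Section VII contains the results on chiral symmetry breaking. Section VIII adds a comparison of global minimizers at two-loop order. Section IX summarizes the results and their limitations.

## II. Hamiltonian and vacuum wave functional

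We consider $SU(N)$ with one massless flavor and the Hamiltonian $H_{\rm YM}+H_{\rm F}+H_{\rm C}$ of Ref. [5]. As there, the Coulomb kernel is replaced by the linear potential,

$$
\langle\Psi|H_{\rm C}|\Psi\rangle=\frac12\int_l V_{\rm C}(l)\,\|\rho^a(\boldsymbol l)\Psi\|^2,\qquad V_{\rm C}=\frac{8\pi\sigma_{\rm C}}{l^4},\qquad \int_l\equiv\int\frac{d^3l}{(2\pi)^3}. \tag{1}
$$

Here $\rho^a$ is the total color density of quarks and gluons.

The Dirac Hamiltonian is $H_{\rm F}=\int\psi^\dagger(-i\boldsymbol\alpha\cdot\nabla-g\boldsymbol\alpha\cdot\boldsymbol A)\psi$ with $\boldsymbol A=\boldsymbol A^at^a$. We regularize its vertex between quark momenta $p$ and $q$ by a factor $h_ph_q$. The Lipschitz function $h_p=h(p/\Lambda)\le1$ equals one for $p\le\Lambda/2$, is positive for $p<\Lambda$, and vanishes beyond. We let $N\to\infty$ at fixed

$$\lambda=g^2C_F,\qquad \sigma=C_F\sigma_{\rm C}.$$

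The trial state is $\Psi=\Phi[A]\,\chi[A]$. The real gluon functional $\Phi$ is that of Ref. [10]. Its square times the Faddeev–Popov determinant is a Gaussian measure with covariance $\delta^{ab}t_{ij}(\boldsymbol k)D(k)$, where $t_{ij}$ is the transverse projector. We use Gribov's form [11],

$$
D=\frac1{2\omega},\qquad \omega(k)=\sqrt{k^2+M_{\rm G}^4/k^2},\qquad 0\le M_{\rm G}\le\Lambda. \tag{2}
$$

For a chiral angle $\varphi(p)\in[0,\pi/2]$, put $c_p=\cos\varphi(p)$, $s_p=\sin\varphi(p)$ and

$$
n(\boldsymbol p)=c_p\,\boldsymbol\alpha\cdot\hat{\boldsymbol p}+s_p\,\beta,\qquad \Lambda_\pm=\tfrac12(1\pm n). \tag{3}
$$

The BCS state fills the range of $\Lambda_-$. The quark state $\chi$ is the normalized vector $\exp(\psi^\dagger K\psi)|{\rm BCS}\rangle$, with

$$
K(\boldsymbol p,\boldsymbol q)=g\,\Lambda_+(\boldsymbol p)\,v_i(\boldsymbol p,\boldsymbol q)A_i(\boldsymbol k)\,\Lambda_-(\boldsymbol q),\qquad v_i=V(\boldsymbol p,\boldsymbol q)\,t_{ij}(\boldsymbol k)\alpha_j,\qquad \boldsymbol k=\boldsymbol p-\boldsymbol q. \tag{4}
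$$

At $\varphi=0$ this is the chirally symmetric quark state of Refs. [5–7]. At $\varphi\neq0$ the gluon is attached to the BCS state, as in Ref. [4]. The single function $V$ then generates both Dirac structures of Refs. [6,7], in the ratio $(1+S_pS_q):(S_p+S_q)$ with $S=\tan(\varphi/2)$.

All estimates are written in units $\Lambda=1$, and $C$ denotes positive constants. We call $V$ *admissible* if it is real, symmetric and rotation invariant, vanishes unless $p,q<1$, and satisfies $|V|\le C$ and $|\nabla_pV|\le C/k$. Then

$$
|v(\boldsymbol p,\boldsymbol q)-v(\boldsymbol p+\boldsymbol l,\boldsymbol q)|\le C\min(1,l/k). \tag{5}
$$

Since $\Phi$ is real and $\chi$ is normalized, the terms in which one $\Pi$ or $\rho$ acts on $\Phi$ and the other on $\chi$ cancel. Hence, exactly,

$$
\langle H\rangle=E_{\rm YM}[\Phi]+\Big\langle \langle\chi|H_{\rm F}|\chi\rangle+\frac12\int d^3x\,\|\Pi^a_i\chi\|^2+\frac12\int_lV_{\rm C}\|\rho^a\chi\|^2\Big\rangle_{\rm G}, \tag{6}
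$$

where $\langle\cdot\rangle_{\rm G}$ is the Gaussian average. The first term is the pure Yang–Mills energy, of order $N^2$, and it fixes $\omega$. The second is of order $N$. We denote it, per color and unit volume and relative to the bare Dirac sea, by $e=e_0+e_{\rm C}$, where $e_{\rm C}$ is the Coulomb part.

## III. The quark propagator

Let $\mathsf a=(1+KK^\dagger)^{-1}$ on the range of $\Lambda_+$, and $\mathsf b=(1+K^\dagger K)^{-1}$ on the range of $\Lambda_-$. Put $\Gamma=K+K^\dagger$ and $\Omega=\Gamma-n$. Then $\Omega^2=1+\Gamma^2$, so $\|\Omega^{-1}\|\le1$. The projector on the occupied states is

$$
P=\Lambda_++\Omega^{-1},\qquad \Omega^{-1}=\mathsf b-\mathsf a+K\mathsf b+K^\dagger\mathsf a. \tag{7}
$$

We write $\langle Q\rangle$ for the large-$N$ limit of $\langle N^{-1}{\rm tr}_c\,Q\rangle_{\rm G}$. The limit is taken in a periodic box, where $K$ contains finitely many modes, before the volume is sent to infinity.

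Let $G=\langle\Omega^{-1}\rangle$, and let $X,X'$ be linear in $gA$. Gaussian integration by parts, together with $t^aQt^a=\frac12{\rm tr}_cQ-Q/2N$, turns $\langle X\Omega^{-1}\rangle$ into the average of a product of two color traces. This average factorizes, because by the Gaussian Poincaré inequality each normalized trace has variance $O(N^{-2})$. Thus

$$
\langle X\Omega^{-1}\rangle=-\langle XG\Gamma\rangle G,\qquad
\langle X\Omega^{-1}X'\rangle=\langle XGX'\rangle+\langle XG\Gamma\rangle\,G\,\langle\Gamma GX'\rangle. \tag{8}
$$

Taking $X=\Gamma$ gives $G^{-1}=-n-\langle\Gamma G\Gamma\rangle$. The off-diagonal blocks of $G$ vanish by the symmetry $A\to-A$. Therefore

$$
\langle\mathsf a\rangle^{-1}=1+\langle K\langle\mathsf b\rangle K^\dagger\rangle,\qquad \langle\mathsf b\rangle^{-1}=1+\langle K^\dagger\langle\mathsf a\rangle K\rangle .
$$

An equation $Q=(1+F(Q))^{-1}$ with a linear, positivity preserving $F$ has exactly one positive solution, and it is the limit of the iteration (Ref. [12], Theorem 2.1). The Dirac algebra gives

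$$
t_{ij}\alpha_i\Lambda_-(\boldsymbol q)\alpha_j=1+c_q(\hat{\boldsymbol q}\cdot\hat{\boldsymbol k})\,\boldsymbol\alpha\cdot\hat{\boldsymbol k}+s_q\beta. \tag{9}
$$

Between two projectors $\Lambda_+(\boldsymbol p)$ this matrix becomes $T\Lambda_+(\boldsymbol p)$, where

$$
T=1+s_ps_q+c_pc_q\,u\in[0,2],\qquad u=(\hat{\boldsymbol p}\cdot\hat{\boldsymbol k})(\hat{\boldsymbol q}\cdot\hat{\boldsymbol k}).
$$

The same holds with $+$ and $-$ interchanged. The iteration therefore preserves the form $\langle\mathsf a\rangle=a_p\Lambda_+$, $\langle\mathsf b\rangle=a_p\Lambda_-$, and

$$
\frac1{a_p}=1+\lambda\int_qV^2\,D(k)\,T\,a_q. \tag{10}
$$

This has the form of the bare-vertex equation of Ref. [8], but here it is exact.

Define $\nu_p=1-a_p$ and $Z_p=1-2\nu_p$. The static propagator is $\frac12-\langle P\rangle=\frac12Z_p\,n(\boldsymbol p)$, so

$$
M(p)=p\tan\varphi(p),\qquad \langle\bar\psi\psi\rangle=-2N\int_pZ_p\,s_p. \tag{11}
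$$

## IV. Energy densities

### A. Kinetic and coupling terms

Both $\Pi$ and $\rho$ act on $\chi$ as a one-body operator $O$ plus a variation $\delta K$ of the kernel. The part of the result orthogonal to $\chi$ is a particle–hole state with squared norm

$$
{\rm Tr}[\mathsf a\,\Xi\,\mathsf b\,\Xi^\dagger],\qquad \Xi=(\Lambda_+-K)\,O\,(\Lambda_-+K)+\delta K. \tag{12}
$$

The part along $\chi$ has the form ${\rm tr}_c(t^aQ)$. It contributes only $O(N^0)$, because $\sum_a|{\rm tr}_c\,t^aQ|^2\le\frac12{\rm tr}_c\,Q^\dagger Q$ while $g^2$ and $\sigma_{\rm C}$ are $O(1/N)$.

Each $\Xi$ is a sum of terms $Lt^aR$. The color identity and factorization give

$$
\sum_a{\rm Tr}[\mathsf a\,Lt^aR\,\mathsf b\,R'^\dagger t^aL'^\dagger]\;\to\;NC_F\,{\rm Tr}\big[\langle L'^\dagger\mathsf aL\rangle\langle R\,\mathsf bR'^\dagger\rangle\big]. \tag{13}
$$

For the electric term in Eq. (6) we have $O=0$ and $\delta K=\delta K/\delta A^a_i$, and Eq. (13) yields $\lambda\int_{p,q}V^2Ta_pa_q$. The first of Eqs. (8), with $X=g\boldsymbol\alpha\cdot\boldsymbol A$, yields the coupling energy $-4\lambda\int_{p,q}h_ph_qVDTa_pa_q$. Adding the free Dirac energy,

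$$
e_0=2\int_pp\,(1-Z_pc_p)+2\lambda\int_{p,q}DT\,a_pa_q\,\big(\omega V^2-2h_ph_qV\big). \tag{14}
$$

### B. Coulomb term

The quark charge gives $O=\tau t^a$ with $\tau=e^{i\boldsymbol l\cdot\boldsymbol x}$. The gluon charge rotates $A$ locally and gives $\delta K=K't^a-t^aK'$. Here $K'$ is $K$ with $A$ replaced by the transverse part of $\tau A$. The sign is fixed by $\Xi=0$ at $l=0$, since $\chi$ is a color singlet.

With $\tau_{+-}=\Lambda_+\tau\Lambda_-$ and so on,

$$
\Xi=t^a\tau_{+-}-Kt^a\tau_{-+}K+t^aK_L-K_Rt^a,\qquad K_L=\tau_{++}K-K',\qquad K_R=K\tau_{--}-K'.
$$

In each interference term, at least one of the two averages in Eq. (13) is odd in $A$ and vanishes. Four squares remain. Put $\boldsymbol p'=\boldsymbol p+\boldsymbol l$ and

$$
\xi={\rm tr}\,\Lambda_+(\boldsymbol p')\Lambda_-(\boldsymbol p)=1-s_ps_{p'}-c_pc_{p'}\,\hat{\boldsymbol p}\cdot\hat{\boldsymbol p}'.
$$

The first square gives $a_pa_{p'}\xi$. The second gives $\nu_p\nu_{p'}\xi$, because $K\mathsf bK^\dagger=\Lambda_+-\mathsf a$ and $K^\dagger\mathsf aK=\Lambda_--\mathsf b$.

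For the third square, abbreviate $v=v(\boldsymbol p,\boldsymbol q)$ and $v'=v(\boldsymbol p',\boldsymbol q)$. Then $K_L(\boldsymbol p',\boldsymbol q)=g\,w_iA_i(\boldsymbol k)\Lambda_-(\boldsymbol q)$, with

$$
w=\Lambda_+(\boldsymbol p')\big[\Lambda_+(\boldsymbol p)v-v'\big]=-\Lambda_+(\boldsymbol p')\Lambda_-(\boldsymbol p)\,v+\Lambda_+(\boldsymbol p')(v-v'). \tag{15}
$$

Introduce the Dirac matrices

$$
(y|y')=\lambda\int_qa_q\,D(k)\,t_{ij}(\boldsymbol k)\,y_i\,\Lambda_-(\boldsymbol q)\,y_j'^\dagger,\qquad B=(w|v)\,\Lambda_+(\boldsymbol p).
$$

The second of Eqs. (8) gives $\langle K_L\mathsf bK_L^\dagger\rangle=(w|w)-a_pBB^\dagger$.

The fourth square is the third with $n\to-n$ and $\boldsymbol l\to-\boldsymbol l$. Conjugation with $\beta\gamma_5$ reverses $n$, so the two integrate to the same value. We obtain

$$
\boxed{\;e_{\rm C}=4\pi\sigma\int_{p,p'}\frac{\mathcal K-\xi^0}{l^4},\qquad
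\mathcal K=(a_pa_{p'}+\nu_p\nu_{p'})\,\xi+2a_{p'}\,{\rm tr}\big[(w|w)-a_pBB^\dagger\big]\;} \tag{16}
$$

with $\xi^0=1-\hat{\boldsymbol p}\cdot\hat{\boldsymbol p}'$. *Equations (10), (14) and (16) give the exact order-$N$ energy of the trial state.*

### C. Infrared finiteness

Let $\varphi$ be Lipschitz with compact support. Then $\xi\le Cl^2/p_>^2$, where $p_>=\max(p,p')$. Equation (15) gives $|w|\le C(\sqrt\xi+|v-v'|)$. From Eq. (5) and $\min(1,l^2/k^2)\le(l/k)^{3/2}$,

$$
\eta^2\equiv\int_q\frac{|v-v'|^2}{k}\le C\min(1,l^{3/2}). \tag{17}
$$

Since $D\le1/2k$, it follows that $0\le\mathcal K\le C(\xi+\eta^2)$. Also $\mathcal K=\xi^0$ when both momenta are large. *Hence $e_{\rm C}$ is finite without an infrared regulator.*

The gluon charge is essential for this, as it is in hybrid bound states [13]. If $K'$ is dropped, the symmetrized integrand becomes $1-Z_pZ_{p'}(1-\xi)$. At $l=0$ this equals $1-Z_p^2$, which is positive wherever $\nu_p>0$. With $l^4\to l^2(l^2+\varepsilon^2)$ the energy then diverges like $1/\varepsilon$.

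The Coulomb energy of Ref. [5] has this divergence for every fixed $V\ne0$. In the notation of that paper, its integrand at $l=0$ is $4R/(1+S^2+R)^2$. In Refs. [6,7] the term is absent only because it is of three-loop order.

## V. The optimal vector kernel

We impose Eq. (10) with a multiplier $\mu_p$. For any $\mu$, the energy $e_0$ equals

$$
\mathcal L=2\int_pp(1-c_p)+4\int_p(pc_p-\mu_p)(1-a_p)+2\lambda\int_{p,q}DTa_pa_q\big[(\omega+\mu_p+\mu_q)V^2-2h_ph_qV\big] \tag{18}
$$

whenever Eq. (10) holds. In the symmetric state $\varphi=0$, stationarity with respect to $V$ and $a$ gives

$$
V=\frac{h_ph_q}{\omega(k)+\mu_p+\mu_q},\qquad \mu_p=p+\lambda\int_qh_ph_q\,V\,DT\,a_q. \tag{19}
$$

We call a solution of Eqs. (10) and (19) with $\mu_p\ge p$ an *optimal kernel*. It obeys the following bounds.

1. From $V<h_ph_q/\mu_p$ we get $1/a_p-1<1$. Thus $a_p>\frac12$ and $Z_p>0$.
2. The same inequality gives $\mu_p\le p+C\lambda/\mu_p$. Thus $\mu_p\le1+C\sqrt\lambda$ for $p\le1$.
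3. For $p\le\frac18$, restrict the integrals to $\frac14\le q\le\frac12$ and to the angles with $u\ge0$. This gives

$$
\mu_p\ge\frac{\lambda}{C(1+\sqrt\lambda)},\qquad \nu_p\ge\frac{\lambda}{C(1+\sqrt\lambda)^2}. \tag{20}
$$

Hence $\mu$ is bounded away from zero. The integrands have gradients $O(k^{-2})$, so $a$ and $\mu$ are Lipschitz and $V$ is admissible. All these bounds are uniform in $M_{\rm G}/\Lambda$.

The bounds also show that a solution exists. Take continuous $a_q\in[\frac12,1]$ and $\mu_q\ge q$ obeying bound 2. The right side of the equation for $\mu_p$ decreases with $\mu_p$, so it determines a new $\mu_p$. Equation (10) then gives a new $a_p$. This map is continuous and sends the convex set into a compact subset of itself, so Schauder's theorem applies.

We shall need one property of the weight $W_m(k)=D/(\omega+m)$ for $m\ge0$. With $r=\omega/k$, we have $k^2W_m=[2r(r+m/k)]^{-1}$. Since $r$ does not increase with $k$,

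$$
\frac1{k^2}\,\partial_k(k^2W_m)\ \ge\ \frac mk\,\frac{D}{(\omega+m)^2}\ \ge\ 0. \tag{21}
$$

The first inequality is an equality for $M_{\rm G}=0$.

## VI. Asymptotic analysis at low momenta

Fix an admissible $V$ and switch on the angle $\varphi(p)=f(p/\delta)$. Here $f$ is Lipschitz and vanishes for arguments above one, and $\delta<\frac14$. A superscript $0$ refers to $\varphi=0$, and $a_0,\nu_0,Z_0$ are the values at $\varphi=0$, $p=0$. The bound $\xi\le Cl^2/p_>^2$ holds uniformly in $\delta$.

The Adler–Davis energy is the sum of

$$
\mathcal E_{\rm kin}[\varphi]=2\int_pp(1-c_p)\propto\delta^4,\qquad
\mathcal E_{\rm C}[\varphi]=4\pi\sigma\int_{p,p'}\frac{\xi-\xi^0}{l^4}\propto\sigma\delta^2. \tag{22}
$$

### A. Response of the dressing

Let $d=a-a^0$, and let $U=\lambda V^2DT$, which is a symmetric kernel. Equation (10) gives

$$
-\frac{d}{a\,a^0}=Ud+(U-U^0)a^0=U^0d+(U-U^0)a .
$$

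Multiply the first form by $a$, take absolute values and integrate. Using $Ua=1/a-1$, we find

$$
\int_p|d|\,\Big(1+\frac1{a^0}-\frac1a\Big)\le\int_{p,q}|U-U^0| .
$$

The second form gives the same inequality with $a$ and $a^0$ interchanged. Adding the two,

$$
\int_p|d_p|\le\int_{p,q}|U-U^0|=O(\delta^3).
$$

Put $\Delta_q=|d_q|+\Theta(\delta-q)$ and $I(p)=\int_q\Delta_q/k$. Since $\Delta\le2$,

$$
\int_q\Delta_q=O(\delta^3),\qquad I(p)=O(\delta^2),\qquad |d_p|\le CI(p)\quad\text{for }p\ge\delta. \tag{23}
$$

The matrix $(v|v)$ differs from $(v|v)^0$ by $O(I)$. The latter is Lipschitz in $\boldsymbol p$. By Eq. (9) and the angular integration, it is a multiple of the unit matrix at $p=0$. Finally, $\Lambda_+(v|v)\Lambda_+=(1/a_p-1)\Lambda_+$. Hence

$$
(v|v)=\frac{\nu_0}{a_0}+O(p+\delta^2),\qquad a_p=a_0+O(p+\delta^2). \tag{24}
$$

### B. Coulomb energy

First let $p,p'\ge\delta$. Then $\xi$ and $w$ do not change. Only $a_p$, $a_{p'}$ and the factor $a_q\Lambda_-(\boldsymbol q)$ inside the brackets do, so

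$$
|\mathcal K-\mathcal K^0|\le C\,[I(p)+I(p')](\xi+\eta^2)+C\int_q\frac{\Delta_q}{k}\,|v-v'|^2 .
$$

The difference vanishes unless $p<1$ or $p'<1$. For bounded $p$ we have $\int_l(\xi+\eta^2)/l^4\le C/p$ and $\int_l|v-v'|^2/l^4\le C/k$. The functions $1/(pk)$ and $1/k^2$ are locally integrable in $\boldsymbol p$, uniformly in $\boldsymbol q$. Large momenta are controlled by the factor $l^{-4}$. This region therefore contributes $O(\sigma\int_q\Delta_q)=O(\sigma\delta^3)$.

Now let $\min(p,p')<\delta$, and put $\epsilon=\min(1,p_>+\delta)$. Equations (15), (17) and (24) give

$$
{\rm tr}(w|w)=\frac{\nu_0}{a_0}\,\xi+O(\epsilon\xi+\eta\sqrt\xi+\eta^2),\qquad B=O(\epsilon\sqrt\xi+\eta).
$$

In $B$ the leading term drops out because $\Lambda_-\Lambda_+=0$. Therefore

$$
\mathcal K=\kappa\,\xi+O(\epsilon\xi+\eta\sqrt\xi+\eta^2),\qquad \kappa=a_0^2+\nu_0^2+2\nu_0 .
$$

The same expansion holds for $\mathcal K^0$. Use $\epsilon\le p_>^{3/4}+\delta$ and Eq. (17). With one momentum $p<\delta$ fixed, the error divided by $l^4$ integrates over the other momentum to $O(p^{-1/4}+\delta/p)$. The remaining integral gives $O(\delta^{11/4})$. Thus

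$$
e_{\rm C}[\varphi]-e_{\rm C}[0]=\kappa\,\mathcal E_{\rm C}[\varphi]+O(\sigma\delta^{11/4}),\qquad \kappa=1+2\nu_0^2. \tag{25}
$$

The term of first order in $\nu_0$ has cancelled between the quark and gluon charges.

### C. The remaining energy

For any admissible $V$, Eqs. (14) and (23) give

$$
e_0[\varphi]-e_0[0]=O(\delta^3). \tag{26}
$$

For an optimal kernel we can be more precise. Insert Eq. (19) into Eq. (18). At $\varphi=0$, $\mathcal L$ is quadratic in $a$ and stationary at $a^0$. Changing $a^0$ to $a$ therefore costs only $O(\int_p|d_p|\,I(p))=O(\delta^5)$.

Next switch on $\varphi$ at fixed $a$. Outside the region $p,q<\delta$, which contributes $O(\delta^5)$, we have $T-T^0=-(1-c_p)u-(1-c_q)u$. With Eqs. (23) and (24),

$$
e_0[\varphi]-e_0[0]=2\int_p(1-c_p)\big[pZ_0+2\lambda a_0\,\hat{\boldsymbol p}\cdot\boldsymbol Y(\boldsymbol p)\big]+O(\delta^5),
$$

$$
\boldsymbol Y(\boldsymbol p)=\int_qa_q^0\,h_q^2\,W_{\mu_p+\mu_q}(k)\,(\hat{\boldsymbol q}\cdot\hat{\boldsymbol k})\,\hat{\boldsymbol k}.
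$$

The vector $\boldsymbol Y$ is rotation covariant and vanishes at $p=0$ for any value of $\mu_p$. Replacing $\mu_p$ by $\mu_0$ thus changes it by $O(p^2)$. The first and second derivatives of its kernel are $O(k^{-2})$ and $O(k^{-3})$, so its gradient is Hölder continuous with exponent $\frac12$. Hence $\hat{\boldsymbol p}\cdot\boldsymbol Y=\frac p3\nabla\cdot\boldsymbol Y(0)+O(p^{3/2})$.

The divergence of the kernel is $(\hat{\boldsymbol q}\cdot\hat{\boldsymbol k})\,k^{-2}\partial_k(k^2W)$, and $\hat{\boldsymbol k}=-\hat{\boldsymbol q}$ at $p=0$. We obtain

$$
e_0[\varphi]-e_0[0]=z\,\mathcal E_{\rm kin}[\varphi]+O(\delta^{9/2}), \tag{27}
$$

$$
z=Z_0-\frac{2\lambda a_0}{3}\int_q\frac{a^0_q\,h_q^2}{q^2}\;\partial_k\big[k^2W_{\mu_0+\mu_q}(k)\big]_{k=q}. \tag{28}
$$

At $p=0$, Eq. (10) reads

$$
\nu_0=\lambda a_0\int_q\frac{a_q^0\,h_q^2\,D(q)}{(\omega(q)+\mu_0+\mu_q)^2}. \tag{29}
$$

Since $\mu_q\ge q$ and $q<1$, we have $(\mu_0+\mu_q)/q\ge1+\mu_0$. Equations (21), (28) and (29) then give

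$$
z\le1-\tfrac83\nu_0-\tfrac23\nu_0\mu_0<Z_0<1. \tag{30}
$$

## VII. Spontaneous breaking of chiral symmetry

### A. Arbitrary kernels

The functional $\mathcal E_{\rm C}$ takes negative values. This is the known instability of the BCS problem [2,14], and we recall the short argument. Use $\int_{p'}8\pi\xi^0/l^4=4/(\pi p)$, and let $|\nabla|$ be the square root of minus the Laplacian in $\boldsymbol p$. To second order,

$$
\mathcal E_{\rm C}[\varphi]=\frac\sigma2\int_p\varphi\Big(|\nabla|-\frac{4}{\pi p}\Big)\varphi .
$$

For $\varphi\propto e^{-p^2/2}$ the expectation values of $|\nabla|$ and $1/p$ are equal. The form is therefore negative, because $4/\pi>1$. It stays negative when the Gaussian is cut off far out.

Take such a profile $f$, with small amplitude. In Eq. (25) the leading term is negative and of order $\delta^2$. For small $\delta$ it dominates the error term and Eq. (26).

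*For every $\sigma>0$, every coupling $\lambda$ and every admissible kernel $V$, a nonzero chiral angle lowers the energy. No chirally symmetric state of the form (4) is a minimum.*

### B. Removal of the cutoff

Take an optimal kernel and a chiral angle that is fixed in physical units, and let $\Lambda\to\infty$ at fixed $\lambda$, $\sigma$ and $M_{\rm G}$. In the units of Sec. VI this means $\delta\propto1/\Lambda$ and $\sigma\propto1/\Lambda^2$. Restoring dimensions in Eqs. (25) and (27),

$$
e[\varphi]-e[0]=z\,\mathcal E_{\rm kin}[\varphi]+\kappa\,\mathcal E_{\rm C}[\varphi]+O(\Lambda^{-1/2}). \tag{31}
$$

The coefficients $z$ and $\kappa$ depend on $\Lambda$ only through $M_{\rm G}/\Lambda$ and remain bounded. No counterterm is needed.

Suppose $z>0$, and set $\varphi(p)=\tilde\varphi(p/\zeta)$ with $\zeta^2=\kappa/z$. By the scaling in Eq. (22), the limiting functional becomes

$$
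z\zeta^4\big(\mathcal E_{\rm kin}+\mathcal E_{\rm C}\big)[\tilde\varphi].
$$

Its minimizers are therefore exactly the rescaled Adler–Davis minimizers. Equations (11) and (24) give

$$
\boxed{\;M(p)=\zeta\,M_{\rm AD}(p/\zeta),\qquad \langle\bar\psi\psi\rangle=Z_0\,\zeta^3\,\langle\bar\psi\psi\rangle_{\rm AD},\qquad \zeta^2=\frac{1+2\nu_0^2}{z}\;} \tag{32}
$$

and Eq. (30) gives

$$
\zeta^2\ge\frac{1+2\nu_0^2}{1-\frac83\nu_0}>1,\qquad Z_0\zeta^3>\frac1{\sqrt{1-2\nu_0}}>1. \tag{33}
$$

By Eq. (20), $\nu_0$ is bounded away from zero uniformly in $\Lambda$.

*To all orders in the coupling, and for every cutoff profile with $z>0$, transverse gluons strictly increase both the constituent mass $M(0)$ and the magnitude of the condensate.*

At weak coupling the factors can be evaluated explicitly. Take $M_{\rm G}/\Lambda\to0$ and return to units $\Lambda=1$. The bound $V\le1/k$ gives $\mu_q-q=O(\lambda)$, while Eq. (20) gives $\mu_q\ge\lambda/C$. Equation (10) then gives $\nu_q=O(\lambda\ln(1/\lambda))$ uniformly in $q$.

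In Eqs. (28) and (29) the denominator is now $(2q+O(\lambda))^2$, and the integrals are cut off at $q\sim\lambda$. With $L=\ln(1/\lambda)$, and up to terms $O(\lambda)$,

$$
\nu_0=\frac{\lambda L}{16\pi^2},\qquad z=1-\frac{\lambda L}{6\pi^2},\qquad \zeta=1+\frac{\lambda L}{12\pi^2},\qquad Z_0\zeta^3=1+\frac{\lambda L}{8\pi^2}. \tag{34}
$$

In particular, $z>0$ at weak coupling. The displayed terms do not depend on $h$.

As a check, $\lambda/6\pi^2$ is the coefficient of the logarithmic divergence that transverse gluons produce in the two-loop gap equation [7]. Here that logarithm is cut off by $\mu_0\sim\lambda\Lambda$.

### C. Transverse gluons alone

For large $\lambda$, Eq. (20) gives $\mu_0\ge\sqrt\lambda/C$ and $\nu_0\ge1/C$. Equation (30) then gives $z\le1-\sqrt\lambda/C$, which is negative above a coupling $\lambda_*$ that does not depend on $\Lambda$. By Eq. (27), a soft chiral angle then lowers $e_0$.

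*For $\lambda>\lambda_*$, every symmetric solution of the variational equations (19) is unstable even at $\sigma_{\rm C}=0$.*

The negative conclusion of Ref. [5] on this point therefore does not carry over to the exact planar energy.

## VIII. Global comparison at two-loop order

At the order used in Refs. [6,7], global minimizers can be compared at any finite cutoff. Expand Eq. (14) to first order in $\lambda$, keep the Coulomb energy at its BCS value, and minimize over $V$. The result is

$$
e^{(2)}=\mathcal E_{\rm kin}+\mathcal E_{\rm C}+\mathcal W,\qquad \mathcal W[\varphi]=-2\lambda\int_{p,q}h_p^2h_q^2\,T\,W_m(k),\qquad m=pc_p+qc_q .
$$

We consider angles with values in $[0,\pi/2]$ that vanish for $p\ge\Lambda$.

We first show that $\mathcal W$ decreases strictly with $\varphi$. One has

$$
\frac{\partial(TW_m)}{\partial\varphi(p)}=\Big[c_ps_q-s_pc_q\,u+\frac{p\,s_pT}{\omega+m}\Big]W_m .
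$$

The first term is nonnegative, and the third is positive almost everywhere when $s_p>0$. For the second, fix $p$ and $q$ and put $k_0^2=|p^2-q^2|$. Then

$$
u=\frac{k_0^4-k^4}{4pq\,k^2},\qquad d\Omega=\frac{2\pi k^2}{pq}\,\frac{dk}{k},\qquad |p-q|\le k\le p+q .
$$

The inversion $k\to k_0^2/k$ preserves this interval and reverses the sign of $u$. By Eq. (21), $k^2W_m$ is at least as large on the side where $u<0$. Hence $\int d\Omega\,uW_m\le0$, and the second term is nonnegative after angular integration.

We now use the standard lattice argument for submodular functions [15]. After angular integration, the Coulomb energy couples $p$ and $p'$ through $-(V_0s_ps_{p'}+V_1c_pc_{p'})$. Both $V_0$ and $V_1$ are positive, because $V_{\rm C}$ decreases with $l$. The mixed derivative in $\varphi(p)$ and $\varphi(p')$ is therefore nonpositive. So $\mathcal E=\mathcal E_{\rm kin}+\mathcal E_{\rm C}$ obeys

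$$
\mathcal E[\max(\varphi_1,\varphi_2)]+\mathcal E[\min(\varphi_1,\varphi_2)]\le\mathcal E[\varphi_1]+\mathcal E[\varphi_2].
$$

Let $\varphi_1$ minimize $\mathcal E$ and let $\varphi_2$ minimize $e^{(2)}$. The inequality gives $\mathcal E[\max(\varphi_1,\varphi_2)]\le\mathcal E[\varphi_2]$. If $\varphi_1>\varphi_2$ on a set of positive measure, then also $\mathcal W[\max(\varphi_1,\varphi_2)]<\mathcal W[\varphi_2]$. This contradicts the minimality of $\varphi_2$.

*At two-loop order, for every coupling and cutoff, the mass function of a global minimizer is at least the Adler–Davis one, taken at the same cutoff, at almost every momentum.*

## IX. Summary and conclusions

We have evaluated the quark–gluon trial vacuum exactly at large $N$. The energy, Eqs. (10), (14) and (16), is an expectation value of the Hamiltonian and hence a variational bound. It is infrared finite because the color charge of the gluons is included.

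The enhancement of chiral symmetry breaking by transverse gluons, which Ref. [5] inferred from a factorized numerical calculation, now follows from the scaling law (32) and the inequalities (33). With the confining potential, symmetry breaking occurs for every admissible kernel. At strong coupling it occurs without that potential.

These results have limitations:

- They concern $N=\infty$ and a Coulomb kernel replaced by a purely linear potential. The $1/r$ tail of Ref. [7] has not been included.
- In Eq. (31) the cutoff is removed at fixed chiral angle, with the kernel optimized in the symmetric state. We have not proved that the joint global minimizer over $\varphi$ and $V$ converges to the solution (32). Global minimizers have been compared only at two-loop order.
- The multiplier $\mu_0$ is proportional to $\Lambda$. Beyond the terms shown in Eq. (34), the size of the enhancement therefore depends on the profile $h$, although its sign does not.

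The last point reflects the restriction to kernels linear in the gauge field. Kernels with higher powers of the field are the natural next step.
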